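\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gw}{\omega}
\newcommand{\gs}{\sigma}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\Rul}{\mathsf{Rul}}
\newcommand{\Dbl}{\mathsf{Dbl}}
\newcommand{\Cor}{\mathsf{Cor}}
\newcommand{\Sol}{\mathsf{Sol}}
\newcommand{\Mov}{\mathsf{Mov}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Hilbert's tenth problem and choiceless colorings\footnote{2020 AMS subject classification 03E25, 03E35, 03D35, 05C15.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

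\begin{document}
\maketitle

\begin{abstract}
Schmerl's algorithmic classification of algebraic hypergraphs by countable colorability has no counterpart in ZF+DC. If ZF is consistent, then no algorithm decides whether ZF+DC proves that countable colorability of one algebraic hypergraph implies that of another. This remains true if the second hypergraph is fixed and both are countably colorable in ZFC.
\end{abstract}

\section{Introduction}

In ZFC, the countable coloring problem for algebraic hypergraphs on Euclidean spaces is completely solved. Schmerl \cite{schmerl:avoidable, schmerl:deciding} showed that the statement ``$\Gamma$ is countably chromatic'' is always provable, refutable, or equivalent to a bound $2^{\aleph_0}\leq\aleph_n$, and that the outcome can be computed from the polynomial defining $\Gamma$. In particular, an algorithm decides whether one such statement implies another.

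Zapletal \cite{z:krull} asked whether a classification of this kind exists over ZF+DC, where implications are much scarcer. From an inaccessible cardinal, he separated the colorability of rectangles in consecutive dimensions. He later did the same for the rational distance graphs \cite{z:distance}, and he separated rectangles from equilateral triangles \cite{z:triangles} and equilateral triangles from isosceles ones \cite{z:equilateral}. In \cite{z:redundant} he expressed doubt that the choiceless problem has an answer as complete as Schmerl's. However, a list of separations does not by itself exclude an algorithm. This paper excludes it, by a reduction from Hilbert's tenth problem.

\begin{theorem}
\label{maintheorem}
There are an algebraic hypergraph $\Delta$ on $\R^{11}$ and an algorithm which assigns to every Diophantine equation $D$ an algebraic hypergraph $\Gamma_D$ on $\R^{16}$ so that the following hold.
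\begin{enumerate}
\item \textnormal{(ZFC)} $\Delta$ and all $\Gamma_D$ are countably chromatic.
\item \textnormal{(ZF+DC)} If $D$ has an integer solution and $\Gamma_D$ is countably chromatic, then $\Delta$ is countably chromatic.
\item \textnormal{(ZFC)} Some forcing extension has an inner model of ZF+DC in which $\Delta$ is not countably chromatic, while $\Gamma_D$ is countably chromatic for every $D$ without an integer solution.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{maincorollary}
Suppose that ZF is consistent.
\begin{enumerate}
\item The algebraic hypergraphs $\Gamma$ for which ZF+DC proves ``if $\Gamma$ is countably chromatic then so is $\Delta$'' form a complete computably enumerable set.
\item For every consistent, computably axiomatized extension of ZFC there is an algebraic hypergraph $\Gamma$ such that ``$\Gamma$ is countably chromatic and $\Delta$ is not'' is consistent with ZF+DC, but the given theory does not prove this consistency.
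\end{enumerate}
\end{corollary}

\noindent Thus no large cardinal axiom suffices to obtain all true separations of the kind listed above. Moreover, in the model of Theorem~\ref{maintheorem}(3) the set of countably chromatic algebraic hypergraphs is not computable, while ZFC proves that it is \cite{schmerl:deciding}. No inaccessible cardinal is needed for the theorem.

The idea is roughly as follows. A coloring of $\Gamma_D$ splits the reals into countably many pieces. Each piece either omits a certain rigid configuration of seventeen points, or has no solution of an equation $\phi_D$ among the ratios of its differences. The hypergraph $\Delta$ is designed so that the ratios in a piece which does not help to color $\Delta$ realize every finite tuple of Laurent polynomials. This gives (2). For (3), we generically color everything outside a purely transcendental subfield of $\R$, and keep the subfield as a single piece. It contains no solution of $\phi_D$, and the work lies in showing that it prevents $\Delta$ from being colored.

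Several tools come from earlier work. Total colorings serve as balanced conditions in the sense of Larson and Zapletal \cite{z:geometric}, as they do in \cite{z:krull}. The use of c.c.c.\ posets of finite colorings to analyze a $\gs$-closed coloring poset follows \cite[Chapter 11]{z:geometric} and \cite{z:vitali}. Avoiding the inaccessible cardinal by means of conditions which are total in an inner model is in the spirit of \cite{bcswy, fatalini}. The number theory rests on a theorem of Denef \cite{denef}. Hilbert's tenth problem was applied to a different coloring problem, partition regularity, in \cite{fjm}. The construction uses nonlinear equations in an essential way, which leaves the following open.

\begin{question}
Is the ZF+DC implication problem decidable for hypergraphs defined by systems of linear equations with integer coefficients?
\end{question}

\noindent Set theoretic notation follows \cite{jech}, and the facts on Baire category can be found in \cite{kechris}. An \emph{algebraic hypergraph} of arity $k\geq 2$ on $\R^n$ is given by a polynomial in $kn$ variables with integer coefficients. Its hyperedges are the $k$-element sets which, in some enumeration, are zeros of the polynomial. A set is \emph{independent} if it contains no hyperedge, and the hypergraph is \emph{countably chromatic} if $\R^n$ is a countable union of independent sets. Systems of equations are turned into single equations by summing squares. A point or a tuple of points is \emph{over} a field $F\subseteq\R$ if all of its coordinates belong to $F$. DC is the Axiom of Dependent Choices and CH is the Continuum Hypothesis.

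\section{The hypergraphs}

It is convenient to allow tuples with repeated entries, and to let each color class choose which configuration it omits.

\begin{definition}
A \emph{pattern} on $\R^n$ is a set of $k$-tuples of points of $\R^n$ defined by a polynomial equation with integer coefficients, together with a nonempty list of pairs of entries which must be distinct. A set is \emph{free} of the pattern if no tuple of its elements belongs to the pattern. For finitely many patterns $A_1, \dots, A_m$ on $\R^n$, $\cov(A_1, \dots, A_m)$ is the statement that $\R^n$ is a countable union of sets, each of which is free of at least one $A_i$.
\end{definition}

\begin{proposition}
\label{normalproposition}
From a finite conjunction of $\cov$ statements on spaces of dimension at most $n$, one can compute an algebraic hypergraph on $\R^n$ which, in ZF+DC, is countably chromatic if and only if the conjunction holds.
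\end{proposition}

\begin{proof}
A pattern $A$ yields a finite set $\mathcal H(A)$ of algebraic hypergraphs, one for each permitted way of identifying entries, such that a set is free of $A$ just in case it is independent for all members of $\mathcal H(A)$. Passing to a common refinement of covers shows that $\cov(A_1, \dots, A_m)$ is equivalent to the conjunction of the statements $\cov(\Theta_1, \dots, \Theta_m)$ over all choices of $\Theta_i\in\mathcal H(A_i)$.

Fix one such choice and a sufficiently large number $k$. Let $\Theta$ consist of the $k$-element sets which contain pairwise disjoint hyperedges of $\Theta_1, \dots, \Theta_m$. This hypergraph is algebraic. A set independent for some $\Theta_i$ is $\Theta$-independent. Conversely, a $\Theta$-independent set becomes independent for some $\Theta_i$ after finitely many points are removed, since otherwise the disjoint hyperedges could be picked one by one. By countable choice, $\cov(\Theta_1, \dots, \Theta_m)$ holds exactly when $\Theta$ is countably chromatic.

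Use the same $k$ throughout, regard all the resulting hypergraphs as hypergraphs on $\R^n$, and take their union. The union is algebraic, and by the product coloring it is countably chromatic just in case each of its parts is.
\end{proof}

\noindent Throughout the paper, $T$ is an indeterminate and $T_\tau=1+\tau^2$ for $\tau\in\R$. There are two basic geometric objects.

\begin{definition}
Let $\mu_1(\tau, y), \dots, \mu_{17}(\tau, y)$ be the polynomials
$$1,\ 2,\ \dots,\ 11,\qquad y^2+16,\ y^2+25,\ y^2+36,\qquad -T_\tau,\ -2T_\tau,\ -3T_\tau.$$
The \emph{ruler} with parameters $\tau, y\in\R$ and $e\neq 0$ is the tuple of the seventeen \emph{vertices} $(\tau,\ y+\mu_j(\tau, y)e)\in\R^2$.
\end{definition}

\noindent The values $\mu_j(\tau, y)$ are always nonzero and pairwise distinct, so the vertices are distinct.

\begin{proposition}
\label{rulerproposition}
If two vertices of a ruler are over a real closed field $F\subseteq\R$, then its parameters belong to $F$, and so the whole ruler is over $F$.
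\end{proposition}

\begin{proof}
Let the vertices be $(\tau, y_i)$ and $(\tau, y_j)$. Then $\mu_jy_i-\mu_iy_j=(\mu_j-\mu_i)y$. As an equation for $y$ over $F$, this has degree one if neither of $\mu_i, \mu_j$ depends on $y$, degree three if exactly one does, and degree two if both do, since $y_i\neq y_j$. Thus $y\in F$, and $e\in F$ follows.
\end{proof}

\begin{definition}
Identify $v=(v_0, v_1, v_2)\in\R^3$ with the polynomial $v_0+v_1X+v_2X^2$, and its square $v^2$ with the list of its five coefficients. Put
$$\gs(v)=(v, v^2)\in\R^8,\qquad \gs^+(v)=(v, v^2, v_0^3, v_1^3)\in\R^{10}.$$
An \emph{arc} is a pair $(u, u')\in\R^8\times\R^8$ such that $u'-u=\gs(v)$ for some $v$. Its \emph{ends} are the \emph{tail} $u$ and the \emph{head} $u'$. If $v_0\neq 0$, the arc has \emph{slope} $(v_1/v_0, v_2/v_0)\in\R^2$.
\end{definition}

\begin{proposition}
\label{arcproposition}
If $u_0\neq u_1$, then there is at most one $u$ such that both $(u_0, u)$ and $(u_1, u)$ are arcs, and it is over the field generated by the coordinates of $u_0, u_1$. The same holds with tails and heads interchanged.
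\end{proposition}

\begin{proof}
If $u=u_0+\gs(v)=u_1+\gs(w)$, then $u_1-u_0$ lists the polynomials $v-w\neq 0$ and $v^2-w^2$. Division yields $v+w$, and hence $v$ and $u$.
\end{proof}

\noindent The arithmetic input is the reduction by which Denef proved the unsolvability of Hilbert's tenth problem over $\Q(T)$.

\begin{fact}
\label{deneffact}
\textnormal{\cite{denef}} From a Diophantine equation $D$ one can compute a polynomial with coefficients in $\Z[T]$ which has a zero in $\Q(T)$ if and only if $D$ has an integer solution.
\end{fact}

\noindent We need a version in which the solutions have no denominators other than powers of $T$. Both versions are arithmetical statements, so they are available in ZF.

\begin{proposition}
\label{diophantineproposition}
From a Diophantine equation $D$ one can compute a polynomial $\phi_D(T, X_1, \dots, X_l)$ with integer coefficients which has a zero in $\Z[T, T^{-1}]$ if $D$ has an integer solution, and has no zero in $\Q(T)$ otherwise.
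\end{proposition}

\begin{proof}
Let $\psi(\bar X)$ be the polynomial of Fact~\ref{deneffact} and let $\psi^h(X_0, \bar X)$ be its homogenization. The form $\theta(\bar Y)=Y_1^2+Y_2^2-3Y_3^2-3Y_4^2$ has no nontrivial rational zero, since a nonzero sum of two squares has even $3$-adic valuation. Let $\phi_D$ express the system
$$\psi^h(X_0, \bar X)=0,\qquad X_0W=\theta(\bar Y)-T(1+N_1^2+N_2^2+N_3^2+N_4^2)^2.$$
In $\Q(T)$, the value $\theta(\bar Y)$ is zero or has even order at $T=0$, while the last term has odd order. Hence every solution in $\Q(T)$ has $X_0\neq 0$ and yields a zero of $\psi$.

Conversely, write a zero of $\psi$ as $\bar X/X_0$, where the entries of $\bar X$ are in $\Z[T, T^{-1}]$ and $X_0\in\Z[T]$ is not divisible by $T$. Let $f$ be an irreducible factor of $X_0$ in $\Q[T]$. The quaternary form $\theta$ is indefinite at each real place of the number field $\Q[T]/(f)$, so by the Hasse--Minkowski theorem it represents the nonzero element $T$ of that field. The gradient of $\theta$ at a representing vector is nonzero. By Hensel's lemma and the Chinese remainder theorem, $\theta(\bar Y)-T=X_0W$ for some $\bar Y, W$ in $\Q[T]$. Multiply by $N^2$, where the integer $N\geq 1$ clears all denominators, and write $N-1$ as a sum of four squares.
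\end{proof}

\noindent Consider the matrices
$$A_0=\begin{pmatrix}T&0\\0&1\end{pmatrix},\qquad A_1=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad A_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},$$
and write $A_k^\tau$ for the result of substituting $T_\tau$ for $T$. Points of $\R^{11}$ are written as $(\tau, u, x)$ with $u\in\R^8$ and $x\in\R^2$.

\begin{definition}
The following patterns will be used.
\begin{enumerate}
\item $\Rul$, on $\R^2$, consists of all rulers.
\item $\Sol_D$, on $\R^2$, consists of the tuples of points $(\tau, y)$, $(\tau, y')$, $(\tau, w_{ji})$, for $1\leq j\leq l$ and $i\in 4$, such that $y\neq y'$ and $\phi_D(T_\tau, r_1, \dots, r_l)=0$, where
$$r_j=\frac{(w_{j0}-w_{j1})-(w_{j2}-w_{j3})}{y-y'}.$$
\item $\Cor$, on $\R^{16}$, consists of the \emph{corners}: triples of arcs in which the first is distinct from the other two, has the same tail as the second, and has the same head as the third.
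\item $\Dbl$, on $\R^{11}$, consists of the \emph{double rulers}: tuples of the points
$$(\tau,\ u,\ a+\mu_j(\tau, a)d,\ b+\mu_j(\tau, b)d'),\qquad 1\leq j\leq 17,$$
where $(d, d')\neq (0, 0)$.
\item For $k\in 3$, $\Mov_k$, on $\R^{11}$, consists of the sextuples $(\tau, u, x_i)$, $(\tau, u', x'_i)$ for $i\in 3$ such that $(u, x_0)\neq (u', x'_0)$, $x_1\neq x_2$, $x'_1\neq x'_2$, and
$$(u', x'_0)=(u, x_0)+\gs^+(v),\qquad v_0(x_2-A^\tau_kx_1)=v_0(x'_2-A^\tau_kx'_1)=(v_1, v_2),$$
where $v$ lists the first three coordinates of $u'-u$.
\end{enumerate}
$\Gamma_D$ is the hypergraph which Proposition~\ref{normalproposition} associates with the conjunction of $\cov(\Rul, \Sol_D)$ and $\cov(\Cor)$. $\Delta$ is the hypergraph which it associates with $\cov(\Dbl, \Mov_0, \Mov_1, \Mov_2)$.
\end{definition}

\noindent These are indeed patterns. In (2) one clears denominators, and in (1) and (4) the parameters are linear functions of the first two points. In (5), the first inequality gives $v\neq 0$, and then the last equation gives $v_0\neq 0$. Thus $(u, u')$ is an arc with some slope $t$, and $x_2=A^\tau_kx_1+t$ and $x'_2=A^\tau_kx'_1+t$. The statement $\cov(\Cor)$ is a form of Sierpi\'nski's decomposition of the plane, restricted to arcs; the unrestricted corners are studied in \cite{z:redundant}.

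\begin{proposition}
\label{zfcproposition}
\textnormal{(ZFC)} $\Delta$ and all $\Gamma_D$ are countably chromatic.
\end{proposition}

\begin{proof}
Color each point of a Euclidean space by the sum of the squares of its coefficients in a fixed Hamel basis. By strict convexity, no color class contains a three-term arithmetic progression. This proves $\cov(\Rul)$ and $\cov(\Dbl)$.

View the arcs as the edges of a bipartite graph between two copies of $\R^8$. By Proposition~\ref{arcproposition}, the graph has no cycle of length four. By a theorem of Erd\H os and Hajnal \cite{erdoshajnal}, the vertices of such a graph can be well-ordered so that each has finitely many earlier neighbors. Color an arc by the side of its later end, together with the position of the other end among the earlier neighbors of the later end. No corner is monochromatic.
\end{proof}

\section{An implication}

This section proves the second item of Theorem~\ref{maintheorem}. The unbounded search for a solution of $D$ is simulated by the unbounded length of a construction resembling the proof of Hilbert's cube lemma.

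\begin{theorem}
\label{implicationtheorem}
\textnormal{(ZF+DC)} Suppose that $D$ has an integer solution. If $\cov(\Rul, \Sol_D)$ and $\cov(\Cor)$ hold, then so does $\cov(\Dbl, \Mov_0, \Mov_1, \Mov_2)$.
\end{theorem}

\begin{proof}
Cover the set of arcs by corner-free sets $C_n$ for $n\in\gw$. An arc in $C_n$ is either the only arc in $C_n$ with its tail, or the only one with its head. For $u\in\R^8$, let $t_{2n}(u)$ be the slope of the unique arc in $C_n$ with tail $u$, and let $t_{2n+1}(u)$ be the slope of the unique arc in $C_n$ with head $u$; the value is $0$ if there is no unique such arc or it has no slope. Then
\begin{itemize}
\item[$(*)$] if an arc $(u, u')$ has slope $t$, then $t=t_n(u)$ or $t=t_n(u')$ for some $n$.
\end{itemize}
For $k\in 3$ and $n\in\gw$ define a permutation of $\R^{11}$ by
$$g_{kn}(\tau, u, x)=(\tau,\ u,\ A_k^\tau x+t_n(u)).$$
Call a subset of $\R^{11}$ \emph{negligible} if it is a countable union of sets, each of which is free of $\Dbl$ or of some $\Mov_k$. By countable choice, the negligible sets form a $\gs$-ideal. We must show that $\R^{11}$ is negligible. For a set $Z$ and a permutation $g$, write $Z^g=\{w\in Z\colon g(w)\in Z$ and $g(w)\neq w\}$.

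\begin{claim}
\label{stepclaim}
If $Z$ is not negligible, $k\in 3$, and $\varepsilon=\pm 1$, then for some $n$, the set $Z^g$ with $g=g_{kn}^\varepsilon$ is not negligible.
\end{claim}

\begin{proof}
By $(*)$, every $\Mov_k$-tuple in $Z$ contains two distinct points $w$ and $g_{kn}(w)$ for some $n$. Hence, once the countably many sets $Z^g$ in question are removed from $Z$, the remainder is free of $\Mov_k$.
\end{proof}

\begin{claim}
\label{cubeclaim}
Suppose that $Z$ is not negligible and $\mathcal R$ is a finite subset of the group generated by $A_0, A_1, A_2$. Then there are $\tau$, $u$, and a nonzero vector $\delta\in\R^2$ such that for every $\rho\in\mathcal R$, the vector $\rho^\tau\delta$ is a difference of two elements of $\{x\colon (\tau, u, x)\in Z\}$.
\end{claim}

\begin{proof}
Write each element of $\mathcal R$ as a word in the matrices $A_k^{\pm 1}$, and concatenate these words to a sequence $B_1, \dots, B_m$. Put $Z_0=Z$. By Claim~\ref{stepclaim}, choose successively maps $g_i$ of the form $g_{kn}^{\pm 1}$, with linear part $B_i$, such that $Z_i=(Z_{i-1})^{g_i}$ is not negligible. One more application of the claim provides distinct points $(\tau, u, x)$ and $(\tau, u, x')$ in $Z_m$. Let $\delta=x'-x$.

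If $i_1<\dots<i_s\leq m$, then $g_{i_1}\circ\dots\circ g_{i_s}$ maps $Z_m$ into $Z$. On the points with the given $\tau$ and $u$, it acts as an affine map with linear part $(B_{i_1}\cdots B_{i_s})^\tau$. Every element of $\mathcal R$ is such a product, so the images of the two points have the required differences.
\end{proof}

Let $q_1, \dots, q_l\in\Z[T, T^{-1}]$ be a zero of $\phi_D$. The matrices $A_0^nA_1A_0^{-n}$ for $n\in\Z$ generate all matrices $\left(\begin{smallmatrix}1&q\\0&1\end{smallmatrix}\right)$ with $q\in\Z[T, T^{-1}]$. Multiplying by $A_2$ on either side, we find a finite subset $\mathcal R$ of the group in which each of the rows $(1, q)$ and $(q, 1)$, for $q\in\{0, q_1, \dots, q_l\}$, occurs both as a first row and as a second row.

Cover $\R^2$ by sets $Y_n$, each free of $\Rul$ or of $\Sol_D$. It is enough to show that for all $n, n'$ the set
$$Z=\{(\tau, u, a, b)\colon (\tau, a)\in Y_n\text{ and }(\tau, b)\in Y_{n'}\}$$
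is negligible. If both $Y_n$ and $Y_{n'}$ are free of $\Rul$, then $Z$ is free of $\Dbl$. Otherwise one of them, call it $Y$, is free of $\Sol_D$. Suppose that $Z$ is not negligible, and take $\tau$ and $\delta=(\delta_0, \delta_1)$ from Claim~\ref{cubeclaim}. For every $q\in\{0, q_1, \dots, q_l\}$, both $\delta_0+q(T_\tau)\delta_1$ and $q(T_\tau)\delta_0+\delta_1$ are differences of elements of $\{y\colon (\tau, y)\in Y\}$. By symmetry, assume that $\delta_1\neq 0$. Choose elements of this set so that
$$y-y'=\delta_1,\qquad w_{j0}-w_{j1}=\delta_0+q_j(T_\tau)\delta_1,\qquad w_{j2}-w_{j3}=\delta_0.$$
Then $r_j=q_j(T_\tau)$ for all $j$, so $Y$ contains a $\Sol_D$-tuple. This is a contradiction.
\end{proof}

\section{Tuples of generic extensions}

In this section, $N$ is a transitive model of ZFC. A point of a Euclidean space is \emph{generic} if it is Cohen generic over $N$. Every real in the extension by a generic point is the value at that point of a Borel function coded in $N$. The first proposition uses an approximation argument from \cite[Proposition 2.6]{z:redundant}.

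\begin{proposition}
\label{mutualproposition}
Let $N_0, N_1$ be mutually generic extensions of $N$.
\begin{enumerate}
\item Reals in $N_0$ which are algebraically independent over $\R\cap N$ are algebraically independent over $\R\cap N_1$.
\item No arc has one end in $N_0\setminus N$ and the other in $N_1\setminus N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $\psi$ is an integer polynomial and $\psi(x_0, x_1)=0$ for tuples $x_0\in N_0$ and $x_1\in N_1$. Then there are tuples $x'_1\in N$ arbitrarily close to $x_1$ such that $\psi(x_0, x_1')=0$. Indeed, take a condition $(r_0, r_1)$ in the generic filter which forces the equation and places $\dot x_1$ in a small box. In $N$, take a descending sequence of conditions below $r_1$ which place $\dot x_1$ in boxes shrinking to a point $x'_1$. By continuity, $r_0\Vdash\psi(\dot x_0, x'_1)=0$.

For (1), apply this observation to the coefficients of an algebraic dependence. For (2), it shows that the end in $N_0$ is joined in the same direction to two distinct points of $N$. By Proposition~\ref{arcproposition}, that end belongs to $N$.
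\end{proof}

\noindent The next proof is a finite-dimensional version of the turbulence argument in \cite[Chapter 3]{z:geometric}.

\begin{proposition}
\label{intersectionproposition}
If $(z, v)\in\R^{10}\times\R^3$ is generic, then every real in $N[z]\cap N[z+\gs^+(v)]$ belongs to $N$.
\end{proposition}

\begin{proof}
Write the real as $f(z)=f'(z+\gs^+(v))$ with $f, f'$ Borel functions in $N$, and work in $N$. The equation holds on a comeager subset of a product $O\times U$ of rational balls containing the generic pair. By the Kuratowski--Ulam theorem, there is a comeager set $U_0\subseteq U$ such that for each $w\in U_0$, the equality $f(y)=f'(y+\gs^+(w))$ holds for comeager many $y\in O$. If $w, w'\in U_0$ and $h=\gs^+(w)-\gs^+(w')$, it follows that $f(y)=f(y+h)$ for comeager many $y\in O\cap (O-h)$.

The constant $1$ and the ten coordinates of $\gs^+$ are linearly independent polynomials, so $\gs^+$ maps no somewhere dense set into an affine hyperplane. Therefore the vectors $h$ include bases of $\R^{10}$ consisting of arbitrarily short vectors. Given two balls in $O$, a finite sequence of such steps carries some open subset of the first ball into the second without leaving $O$. Thus each set $\{y\in O\colon f(y)<q\}$, for $q\in\Q$, is meager or comeager in $O$. So $f$ is constant on a comeager subset of $O$, and its value at the generic point is this constant.
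\end{proof}

\noindent The following is the category version of the classical solution of Pexider's equation.

\begin{proposition}
\label{pexiderproposition}
Suppose that $(s, t)\in\R^2\times\R^2$ is generic and $f_0(s)+f_1(t)=f_2(s+t)$, where $f_0, f_1, f_2$ are real-valued Borel functions in $N$. Then there is a linear form $\lambda\in N$ such that $f_0(s)-\lambda(s)$ and $f_1(t)-\lambda(t)$ belong to $N$.
\end{proposition}

\begin{proof}
Work in $N$. The equation holds on a comeager subset of a product of two rational balls containing the generic pair. Let $O_0, O_1$ be slightly smaller concentric balls whose product still contains it. For each sufficiently short vector $h$ and comeager many $(x, y)\in O_0\times O_1$,
$$f_0(x+h)+f_1(y)=f_2(x+y+h)=f_0(x)+f_1(y+h).$$
By the Kuratowski--Ulam theorem, $f_0(x+h)-f_0(x)$ and $f_1(y+h)-f_1(y)$ have the same constant value $\lambda(h)$ on comeager subsets of $O_0$ and $O_1$. The function $\lambda$ is Borel and additive near $0$, so near $0$ it agrees with a linear form. Modulo meager sets, $f_i-\lambda$ is invariant on $O_i$ under all short translations. It is therefore constant on a comeager subset of $O_i$.
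\end{proof}

\noindent The multipliers $\mu_j$ were chosen for the sake of the following rigidity theorem. Consider models attached to the seventeen points of a generic double ruler. The theorem says that a ruler spread across these models involves no real parameters beyond the obvious ones.

\begin{theorem}
\label{rigiditytheorem}
Let $(a, b, d, d')\in\R^4$ be generic, and for $1\leq m\leq 17$ put
$$x_m=(a_m, b_m)=(a+\mu_m(\pi, a)d,\ b+\mu_m(\pi, b)d').$$
Let $H_m$ be filters on posets in the respective models $N[x_m]$, mutually generic over $N^*=N[a, b, d, d']$, and let $N_m=N[x_m][H_m]$.
\begin{enumerate}
\item The points $x_m$ are generic, and the models $N_m$ are pairwise mutually generic over $N$.
\item Suppose that a ruler with parameters $\tau, y, e$ has fifteen vertices in $\bigcup_mN_m$, and no two of its vertices are in the same $N_m$. Then $T_\tau/T_\pi\in\Q$ and $y, e\in\Q(a, b, d, d')$.
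\end{enumerate}
\end{theorem}

\begin{proof}
Let $m\neq n$. By Proposition~\ref{rulerproposition}, the numbers $a, b, d, d'$ are algebraic over $\Q(\pi, x_m, x_n)$. Hence the polynomial map $(a, b, d, d')\mapsto (x_m, x_n)$ has nonzero Jacobian at the generic point, and it is a local homeomorphism there. So $(x_m, x_n)$ is generic and $N^*=N[x_m, x_n]$. The product forcing theorem now gives (1), as well as $N^*\cap N_m=N[x_m]$.

For (2), note that $\tau\in N$ by (1), and that none of the fifteen vertices is in $N$. For each of their indices $j$, let $m(j)$ be the index with $y_j=y+\mu_j(\tau, y)e\in N_{m(j)}$. The map $j\mapsto m(j)$ is injective.

\begin{claim}
After interchanging $(a, d)$ with $(b, d')$ if necessary, $y$ and $e$ are polynomials of degree one in $a, b, d, d'$ over $\R\cap N$, and their linear parts $\bar y, \bar e$ in the variables $a, d$ are linearly independent.
\end{claim}

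\begin{proof}
At least nine of the fifteen indices satisfy $j\leq 11$, so at least three, say $j_0, j_1, j_2$, satisfy both $j\leq 11$ and $m(j)\leq 11$. Write $m_i=m(j_i)$. The three numbers $y_{j_i}=y+j_ie$ satisfy a linear relation with nonzero rational coefficients. By the mutual genericity of the filters, they all belong to $N^*$, and so $y_{j_i}\in N[x_{m_i}]$. The three points $x_{m_i}$ also satisfy a linear relation with nonzero rational coefficients. After rescaling, Proposition~\ref{pexiderproposition} provides a linear form $\lambda\in N$, nonzero rationals $\alpha_i$, and reals $\beta_i\in N$ such that
$$y+j_ie=\alpha_i\lambda(a+m_id,\ b+m_id')+\beta_i\qquad\text{for }i=0, 1.$$
As $y_{j_0}\notin N$, the form $\lambda$ is nonzero; say its first coefficient is nonzero. Since $j_0\neq j_1$ and $m_0\neq m_1$, solving for $y$ and $e$ proves the claim.
\end{proof}

\noindent The reals $a, b, d, d'$ are algebraically independent over $\R\cap N$, so they can be treated as indeterminates. Write $\nu_m(a)=\mu_m(\pi, a)$, and consider the derivation
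$$\partial_m=\nu_m(a)\frac{\partial}{\partial a}-(1+\nu_m'(a)d)\frac{\partial}{\partial d}$$
of the field $(\R\cap N)(a, b, d, d')$. It annihilates $a_m$ and $b_m$. It therefore annihilates every element $f$ of this field which belongs to $N_m$. Indeed, such an $f$ is algebraic over $(\R\cap N)(a_m, b_m)$, as otherwise (1) would make the five elements $a_m, b_m, f, a_n, b_n$ algebraically independent for $n\neq m$.

One of the indices $j=12, 13, 14$ is among the fifteen. Thus for some $m$ and some $c\in\{16, 25, 36\}$, the derivation $\partial_m$ annihilates $f=y+(y^2+c)e$. View $f$ as a polynomial in $a, d$ over $(\R\cap N)(b, d')$; its leading form is $\bar y^2\bar e$. If $\nu_m$ were constant, then $f$ would be a polynomial in the linear form $a_m$, contradicting the independence of $\bar y$ and $\bar e$. So $\nu_m=a^2+c'$ for some $c'\in\{16, 25, 36\}$.

The part of $\partial_m$ which raises the degree sends $a^id^k$ to $(i-2k)a^{i+1}d^k$. Hence the leading form of any nonzero polynomial annihilated by $\partial_m$ is a scalar multiple of a power of $a^2d$. Applying this first to $f$ and then to $f-\kappa a_m$ for the appropriate scalar $\kappa$, we get
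$$y=\alpha a+\beta,\qquad e=\gamma d+\delta,\qquad f=\kappa\big(a+(a^2+c')d\big)+\text{constant},$$
where $\alpha, \gamma\neq 0$. Compare coefficients in the last equation. Those of $ad$ and $a^2$ give $\beta=\delta=0$. Those of $a$, $a^2d$, and $d$ then give $\alpha=\kappa$, $\alpha^2\gamma=\kappa$, and $c\gamma=\kappa c'$. Therefore $\gamma=1/\alpha$ and $\alpha^2=c/c'$. As $c$ and $c'$ are squares, $\alpha$ is rational, so $y, e\in\Q(a, d)$.

Finally, one of the indices $j=15, 16, 17$ is among the fifteen. Thus some $\partial_n$ annihilates $\alpha a-iT_\tau d/\alpha$ for some $i\in\{1, 2, 3\}$. This means that $\alpha^2\nu_n+iT_\tau(1+\nu'_nd)=0$, so $\nu_n$ is the negative constant $-iT_\tau/\alpha^2$. The only negative constants among the $\nu_n$ are rational multiples of $T_\pi$.
\end{proof}

\section{A coloring poset}

Let $K=\Q(\pi^2)$. If $S$ is a field with $K\subseteq S\subseteq\R$, a point $(\tau, y)\in\R^2$ is \emph{$S$-special} if $T_\tau/T_\pi\in\Q$ and $y\in S$. An \emph{item} is a point of $\R^2$ or an arc. Items will receive natural numbers as \emph{labels}. The \emph{owner} of a labeled arc is its tail if the label is even, and its head if the label is odd.

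\begin{definition}
The poset $P$ consists of the triples $p=(F_p, S_p, c_p)$ such that
\begin{enumerate}
\item $F_p\subseteq\R$ is a real closed field of cardinality at most $\aleph_1$, and $S_p\subseteq F_p$ is a purely transcendental extension of $K$;
\item $c_p$ is a labeling of all items over $F_p$ except for the $S_p$-special points;
\item no ruler has the same label on all of its vertices, and no two arcs have both the same label and the same owner.
\end{enumerate}
The ordering is defined by $q\leq p$ if $F_p\subseteq F_q$, $c_p\subseteq c_q$, the field $S_q$ is generated over $S_p$ by a set algebraically independent over $F_p$, and every arc in $\dom(c_q)$ whose owner is over $F_p$ is itself over $F_p$.
\end{definition}

\noindent Note that $q\leq p$ implies $S_q\cap F_p=S_p$. The relation $\leq$ is transitive, and the coordinatewise union of a descending $\gw$-sequence is a lower bound for it. Membership in $P$ and the ordering are upward absolute.

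Items will be labeled in countable batches, using the following terminology. Suppose that finitely many real closed fields $F_j\subseteq\R$ are given. An object is \emph{old} if it is over one of them, and \emph{new} otherwise. A countable real closed field $E\subseteq\R$ is \emph{saturated} if every arc with one end old and the other end new and over $E$ is over $E$. By Proposition~\ref{arcproposition}, a new point of $\R^8$ is joined to only finitely many old ones. So every countable set of reals is contained in a smallest saturated field. Given an increasing sequence $\langle E_\xi\colon\xi\in\gw_1\rangle$ of saturated fields, the \emph{stage} of a new object over $\bigcup_\xi E_\xi$ is the least $\xi$ such that it is over $E_\xi$.

\begin{proposition}
\label{stageproposition}
Suppose that every arc with two old ends is old. Then the following hold for objects over $\bigcup_\xi E_\xi$.
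\begin{enumerate}
\item Every new arc has a new end of the same stage.
\item The new vertices of a ruler, with at most one exception, have the same stage.
\end{enumerate}
\end{proposition}

\begin{proof}
A new arc has a new end. Choose one with the largest stage $\xi$. The other end is over $E_\xi$ as well, by saturation if it is old. This proves (1). For (2), let $\xi$ be the largest stage of a new vertex. If two new vertices had smaller stages, then by Proposition~\ref{rulerproposition} the whole ruler would be over $E_\eta$ for some $\eta<\xi$.
\end{proof}

\begin{proposition}
\label{amalgamationproposition}
Let $p_j=(F_j, S_j, c_j)$ be finitely many conditions below a condition $p$. Suppose that, with respect to the fields $F_j$,
\begin{enumerate}
\item $F_i\cap F_j=F_p$ whenever $i\neq j$;
\item every arc with two old ends is old;
\item there is a field $S\subseteq\R$ of cardinality at most $\aleph_1$ which for every $j$ is generated over $S_j$ by a set algebraically independent over $F_j$;
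\item every ruler with fifteen vertices in $\bigcup_j\dom(c_j)$ is old.
\end{enumerate}
Then the conditions $p_j$ have a common lower bound $q$, and $F_q$ can be required to contain any given real.
\end{proposition}

\begin{proof}
Let $F$ be a real closed field of cardinality at most $\aleph_1$ containing $S$, all $F_j$, and the given real. Write it as an increasing union of saturated fields $E_\xi$. By (3), $S\cap F_j=S_j$, so $\bigcup_j\dom(c_j)$ consists of all old items other than the $S$-special points. By (1), $\bigcup_jc_j$ is a function. Extend it to a labeling $c$ of all items over $F$ other than the $S$-special points, so that new items of the same stage get distinct labels and each new arc is owned by a new end of the same stage. This is possible by (2) and Proposition~\ref{stageproposition}(1). Let $q=(F, S, c)$.

By Proposition~\ref{stageproposition}(2), a monochromatic ruler would have at most two new vertices. By (4) it would be over some $F_j$, which is impossible as $p_j\in P$.

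Suppose that the owner of an arc is over $F_j$. Then the arc is old, so it is over some $F_i$. If $i\neq j$, then the owner is over $F_p$, and so is the arc, because $p_i\leq p$. In either case the arc is over $F_j$. Consequently, arcs with the same label and the same old owner are labeled by a single $c_j$, and so they are equal. Arcs with the same label and the same new owner have the same stage, so they are equal too. Thus $q\in P$, and $q\leq p_j$ for all $j$.
\end{proof}

For the rest of the paper, assume that $V$ satisfies CH. Write $\mathbb C_\kappa$ for the poset adding $\kappa$ Cohen reals, and let $V^*$ be a $\mathbb C_{\gw_2}$-extension of $V$. Force over $V^*$ with $P$ as defined there; this adds no reals. Let $c$ be the union of the labelings in the generic filter, and let
$$W=L(\R, c).$$
As $c$ is coded by a set of reals and the ambient model satisfies ZFC, $W$ is a model of ZF+DC.

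\begin{corollary}
\label{genericcorollary}
In $W$, the hypergraph $\Gamma_D$ is countably chromatic whenever $D$ has no integer solution.
\end{corollary}

\begin{proof}
By Proposition~\ref{amalgamationproposition} applied to a single condition, every real belongs to $F_p$ for some $p$ in the generic filter. So all arcs are labeled, and the arcs with a given label contain no corner. This proves $\cov(\Cor)$.

The points with a given label form a set free of $\Rul$. It remains to see that the set of unlabeled points is free of $\Sol_D$. A $\Sol_D$-tuple of unlabeled points would consist of $S_p$-special points for a single condition $p$. It would yield a zero of $\phi_D(T_\tau, \bar X)$ in $S_p$, where $T_\tau$ is a rational multiple of $T_\pi$. Since $S_p$ is purely transcendental over the infinite field $K$, this zero specializes to a zero in $K$. However, $T\mapsto T_\tau$ defines an isomorphism of $\Q(T)$ with $K$, and this contradicts Proposition~\ref{diophantineproposition}.
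\end{proof}

To analyze $W$, we use $V^*$ in the way the Solovay model is used in \cite{z:geometric}. Call a poset $Q$ \emph{Cohen-like} if $Q\times\mathbb C_{\gw_1}$ is forcing equivalent to $\mathbb C_{\gw_1}$. Such posets are c.c.c., preserve CH, and remain Cohen-like in c.c.c.\ extensions. Their class is closed under restriction to a condition, finite products, and two-step iterations. It contains each finite support iteration of length at most $\gw_1$ of posets with countable dense subsets, because each iterand multiplied by Cohen forcing is equivalent to Cohen forcing.

An inner model $N\subseteq V^*$ of ZFC+CH is \emph{small} if $V^*$ is a $\mathbb C_{\gw_2}$-extension of it. The following standard properties come from the chain condition and the homogeneity of $\mathbb C_{\gw_2}$, and from its equivalence with $Q\times\mathbb C_{\gw_2}$ for Cohen-like $Q$.
\begin{itemize}
\item[(S1)] If $N$ is small, every $\gw_1$-sequence of reals in $V^*$ belongs to a small $\mathbb C_{\gw_1}$-extension of $N$.
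\item[(S2)] If $N$ is small, $Q$ is Cohen-like in $N$, and $r\in Q$, then there is a filter $H\subset Q$ generic over $N$ such that $r\in H$ and $N[H]$ is small.
\item[(S3)] If a model of ZFC+CH has a small Cohen-like extension, then it is small.
\item[(S4)] Whether a formula with parameters in a small model $N$ holds in $V^*$ is expressible in $N$, uniformly in $N$: it holds just in case $\mathbb C_{\gw_2}$ forces it over $N$.
\end{itemize}

\noindent A condition $p\in N$ is \emph{total in $N$} if $F_p=\R\cap N$. Total conditions play the role of the balanced virtual conditions of \cite{z:geometric}.

\begin{proposition}
\label{balanceproposition}
If $p$ is total in a small model $N$, then in $V^*$, the condition $p$ decides every sentence of the $P$-forcing language whose parameters are $\dot c$ and elements of $N$.
\end{proposition}

\begin{proof}
Otherwise there are two conditions below $p$ deciding some such sentence in opposite ways. By (S1) and (S4), there are $\mathbb C_{\gw_1}$-names $\dot p_0, \dot p_1\in N$ and a condition $r$ forcing that in $V^*$ they are such a pair of conditions. By (S2) and (S3), there are filters $H_0, H_1$ containing $r$, mutually generic over $N$, such that both $N[H_j]$ are small. Then $p_0=\dot p_0/H_0$ and $p_1=\dot p_1/H_1$ are below $p$ and decide the sentence in opposite ways.

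However, $p_0$ and $p_1$ satisfy the assumptions of Proposition~\ref{amalgamationproposition}. Item (1) follows from the product forcing theorem. Items (2) and (3), with $S$ the field generated by $S_0\cup S_1$, follow from Proposition~\ref{mutualproposition}. Item (4) follows from Proposition~\ref{rulerproposition}. So the two conditions are compatible, a contradiction.
\end{proof}

\section{A preservation theorem}

It remains to show that $\Delta$ has no countable coloring in $W$. The points of a $\Mov_k$-tuple cannot be placed in pairwise mutually generic models, so amalgamation alone will not produce such a tuple. Instead, we add a generic point together with a total condition in such a way that an affine image of the point leads to the same total condition.

\begin{definition}
Let $I$ be a countable set of labeled items. The poset $R(I)$ consists of the finite subsets of $I$ in which no item has two labels, no three distinct points with the same label form an arithmetic progression, and no two arcs have the same label and the same owner. It is ordered by reverse inclusion. A \emph{labeling iteration} over a poset $Q_0$ is a finite support iteration $\langle Q_\xi\colon\xi\leq\lambda\rangle$ with $Q_{\xi+1}=Q_\xi*R(\dot I_\xi)$. It \emph{avoids} a field $F$ if it is forced that no item and no owner occurring in any $\dot I_\xi$ is over $F$.
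\end{definition}

\noindent If a group $\mathbb G$ acts on a poset by automorphisms, a name is \emph{invariant} if it has the same value under $H$ and $gH$ for every generic filter $H$ and every $g\in\mathbb G$. If $\mathbb G$ acts on $Q_\xi$ and $\dot I_\xi$ is invariant, then the action extends to $Q_{\xi+1}$ by $g(r, \dot s)=(gr, g\dot s)$, and the name for the generic labeling added at this step is invariant. A labeling iteration is \emph{invariant} if this happens at every step, starting from a given action on $Q_0$.

\begin{proposition}
\label{completionproposition}
\textnormal{(CH)} Let a countable group $\mathbb G$ act on a Cohen-like poset $Q_0$. Let $\dot p$ be an invariant name for a condition in $P$, and let $\dot S$ be an invariant name for a subfield of $\R$ generated over $S_{\dot p}$ by a set algebraically independent over $F_{\dot p}$. Then there is an invariant labeling iteration of length $\gw_1$ over $Q_0$ which avoids $F_{\dot p}$, and an invariant name $\dot q$ for a condition total in the resulting extension such that $\dot q\leq\dot p$ and $S_{\dot q}=\dot S$.
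\end{proposition}

\begin{proof}
The terms old, new, and saturated refer to the single field $F_{\dot p}$. At step $\xi$, a bookkeeping function provides a $Q_\xi$-name $\dot y_\xi$ for a real. Let $\dot E_\xi$ name the smallest saturated field containing all earlier $\dot E_\eta$ and the values of all names $g\dot y_\xi$ for $g\in\mathbb G$. Let $\dot I_\xi$ name the set consisting of all labeled points of stage $\xi$ which are not $\dot S$-special, and all labeled arcs of stage $\xi$ whose owner is new and of stage $\xi$. These names are invariant. By CH and the chain condition, the bookkeeping can be arranged so that $\bigcup_\xi E_\xi$ contains all reals of the final extension.

An item of stage $\xi$, other than an $S$-special point, can be added with a fresh label to any condition in $R(I_\xi)$ which does not mention it; for arcs this uses Proposition~\ref{stageproposition}(1). Let $q$ consist of the field of all reals of the extension, the field $S$, and the union of $c_p$ with the generic labelings. Each new arc has a new owner of the same stage, so the demands on arcs in $q\in P$ and in $q\leq p$ are satisfied.

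A monochromatic ruler cannot be old. By Propositions~\ref{rulerproposition} and~\ref{stageproposition}(2), it then has at most one old vertex and at least fifteen vertices of the same stage $\xi$. These include one of the three disjoint arithmetic progressions with indices $\{1, 2, 3\}$, $\{4, 5, 6\}$, $\{7, 8, 9\}$, contradicting the definition of $R(I_\xi)$.
\end{proof}

\noindent Write $\mathbb O_n$ for the poset of nonempty open subsets of $\R^n$, which adds a generic point of $\R^n$. Affine bijections act on it in the natural way. If $r$ is a condition in an iteration over $\mathbb O_n$, then $O(r)$ denotes its first coordinate.

\begin{proposition}
\label{recurrenceproposition}
Work in a transitive model $N$ of ZFC. Let $\langle g_t\colon t\in\R^k\rangle$ be one of the following families of affine bijections of $\R^n$:
\begin{enumerate}
\item $n=k=2$ and $g_t(z)=Az+t$ for a fixed invertible matrix $A$;
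\item $n=10$, $k=3$, and $g_t(z)=z+\gs^+(t)$.
\end{enumerate}
Let $\langle Q_\xi\colon\xi\leq\lambda\rangle$ be a labeling iteration over $\mathbb O_n$ which avoids $\R\cap N$ and is invariant under all $g_t$ with $t\in\Q^k$. Let $r_0, r_1\in Q_\lambda$, and let $U\subseteq\R^k$ be an open set containing some $t$ such that $g_t(O(r_0))$ meets $O(r_1)$. Then there is a nonempty open set $U'\subseteq U$ such that $r_0$ and $g_t^{-1}r_1$ are compatible for every $t\in U'\cap\Q^k$.
\end{proposition}

\begin{proof}
Argue by induction on the length of the iteration. For length zero, let $U'$ be the set of all $t\in U$ such that $g_t(O(r_0))$ meets $O(r_1)$. Limit steps are immediate, as supports are finite. So let $r_j=(r_j^-, \dot s_j)\in Q_\xi*R(\dot I_\xi)$ for $j\in 2$.

Choose $(z, t)$ generic over $N$ such that $t\in U$, $z_0=z\in O(r_0)$, and $z_1=g_t(z)\in O(r_1)$. Both pairs $(z_j, t)$ are generic. Every real in $N[z_0]\cap N[z_1]$ is in $N$: in case (1) the two points are mutually generic, and case (2) is Proposition~\ref{intersectionproposition}. Extend the points $z_j$ to filters $H_j\subset Q_\xi$ which are generic over $N$ and contain $r_j^-$, choosing the two remainders mutually generic over $N[z, t]$. The product forcing theorem gives $N[H_0]\cap N[H_1]\subseteq N[z, t]$ and $N[H_j]\cap N[z, t]=N[z_j]$. Hence every real in $N[H_0]\cap N[H_1]$ belongs to $N$.

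Let $s_j=\dot s_j/H_j$. As the iteration avoids $\R\cap N$, the following hold:
\begin{itemize}
\item no item of $s_0$ is an item of $s_1$;
\item no owner in $s_0$ is an owner in $s_1$;
\item no two points from one of $s_0, s_1$ form an arithmetic progression, in any order, with a point from the other.
\end{itemize}
In the last case, the third point would belong to both models. Once the labels are fixed, these are finitely many open conditions on the coordinates of the items. So there are conditions $r'_j\leq r^-_j$ in $H_j$ which decide the size and the labels of $\dot s_j$, and which confine its items to rational boxes so small that the three statements hold for every choice of items from these boxes.

The pair $(z, t)$ shows that $r'_0$, $r'_1$, and $U$ satisfy the assumption of the proposition; this assumption is open, so it has a witness in $N$. Let $U'$ be given by the induction hypothesis. For rational $t\in U'$, a common lower bound of $r'_0$ and $g_t^{-1}r'_1$ forces $\dot s_0\cup g_t^{-1}\dot s_1\in R(\dot I_\xi)$, by the choice of the boxes and the invariance of $\dot I_\xi$. Thus $r_0$ and $g_t^{-1}r_1$ are compatible.
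\end{proof}

\begin{theorem}
\label{preservationtheorem}
In $W$, the hypergraph $\Delta$ is not countably chromatic.
\end{theorem}

\begin{proof}
Suppose otherwise. Then $W$ contains a cover $\langle Z_i\colon i\in\gw\rangle$ of $\R^{11}$ and a function $h\colon\gw\to\{\Dbl, \Mov_0, \Mov_1, \Mov_2\}$ such that $Z_i$ is free of $h(i)$. The cover is definable from $c$, a real, and ordinals. Work in $V^*$. Let $\dot Z_i$ be the names given by this definition, and let $p_0\in P$ force that they have the stated properties. By (S1), (S2), and Proposition~\ref{completionproposition} for the trivial poset, there is a small model $N$ containing $h$ and the real parameter, and a condition $p\leq p_0$ total in $N$. By (S4), statements such as ``$q\Vdash_P(\pi, u, x)\in\dot Z_i$ holds in $V^*$'' can be expressed in each small extension of $N$ which contains $q, u, x$. They are understood in this way inside the forcing relations below.

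In $N$, let $\mathbb G$ be the countable group of all maps
$$(u, x)\mapsto (u+s,\ Ax+t),\qquad s\in\Q^8,\ A\in GL_2(K),\ t\in K^2.$$
Apply Proposition~\ref{completionproposition} twice.
\begin{itemize}
\item Start with $\mathbb O_8$, which adds a point $\dot u$, with the condition $p$, and with the field $S_p(\dot u)$. This gives an iteration $Q^1$ and an invariant name $\dot q^1$ for a total condition below $p$.
\item Start with $Q^1\times\mathbb O_2$, whose second factor adds a point $\dot x$, with the condition $\dot q^1$, and with the field $S_p(\dot u, \dot x)$. This gives an iteration $Q^2$ and an invariant name $\dot q^2$ for a total condition below $\dot q^1$.
\end{itemize}
The two field names are invariant because $K\subseteq S_p$. The Cohen-like poset $Q^2$ can be viewed in two ways. Moving the factor $\mathbb O_2$ to the front identifies it with a dense subset of an invariant labeling iteration over $\mathbb O_{10}$, of length $\gw_1+\gw_1$, which avoids $\R\cap N$. On the other hand, in a $Q^1$-extension $N^1$, the remainder of $Q^2$ is a labeling iteration over $\mathbb O_2$ which avoids $\R\cap N^1$. This remainder and the name $\dot q^2$ are invariant under the elements of $\mathbb G$ with $s=0$, since those act trivially on $Q^1$.

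By Proposition~\ref{balanceproposition}, in a small $Q^2$-extension the condition $q^2$ decides the least $i$ such that $(\pi, u, x)\in\dot Z_i$. So there are $r\in Q^2$ and $i\in\gw$ such that
$$r\Vdash_{Q^2}\ \dot q^2\Vdash_P(\pi, \dot u, \dot x)\in\dot Z_i.$$
Take a small $Q^1$-extension $N^1$ by a filter containing the $Q^1$-part of $r$. Let $u$ and $q^1$ be the values of the names $\dot u$ and $\dot q^1$, and let $r'$ be the remainder of $r$.

\begin{claim}
$h(i)\neq\Dbl$.
\end{claim}

\begin{proof}
Choose $(a, b, d, d')$ generic over $N^1$ so that all seventeen points $x_m$ of Theorem~\ref{rigiditytheorem} are in $O(r')$. It is enough to take $(a, b)\in O(r')$ and $d, d'$ close to zero. Extend each $x_m$ to a filter on the remainder iteration which contains $r'$ and is generic over $N^1$, choosing the extensions mutually generic over $N^1[a, b, d, d']$. By (S2) and (S3), this can be done so that the seventeen resulting models $N_m$ are small. Let $p_m=(F_m, S_m, c_m)$ be the value of $\dot q^2$ in $N_m$. Then $p_m\leq q^1$, $S_m=S_{q^1}(x_m)$, and $p_m\Vdash (\pi, u, x_m)\in\dot Z_i$.

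We verify the assumptions of Proposition~\ref{amalgamationproposition} for these conditions below $q^1$. Items (1) and (2) follow from Theorem~\ref{rigiditytheorem}(1) and Proposition~\ref{mutualproposition}. For (3), let $S=S_{q^1}(a, b, d, d')$. Since the multipliers are nonzero and have coefficients in $K$, we have $S=S_m(a, b)$ for each $m$. The reals $a, b$ are algebraically independent over $F_m$, because $F_m(a, b)$ contains the coordinates of $x_n$ for $n\neq m$, and that point is generic over $N_m$.

For (4), consider a ruler with fifteen vertices in $\bigcup_m\dom(c_m)$. If two of its vertices are in the same $N_m$, it is old by Proposition~\ref{rulerproposition}. Otherwise all of its vertices are $S$-special by Theorem~\ref{rigiditytheorem}(2). This is impossible, as $S\cap F_m=S_m$ and $c_m$ labels no $S_m$-special point.

A common lower bound of the conditions $p_m$ forces a double ruler into $\dot Z_i$.
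\end{proof}

\noindent Thus $h(i)=\Mov_k$ for some $k\in 3$. Write $A=A_k^\pi\in GL_2(K)$.

\begin{claim}
\label{fiberclaim}
There is a nonempty rational open box $U\subset\R^2$ such that for every $t\in U\cap\Q^2$, the condition $q^1$ forces that $\dot Z_i$ contains two distinct points of the form $(\pi, u, x)$ and $(\pi, u, Ax+t)$.
\end{claim}

\begin{proof}
In $N^1$, apply Proposition~\ref{recurrenceproposition}(1) to the remainder iteration, with $r_0=r_1=r'$ and the open set $\R^2$. Let $U$ be a rational box inside the resulting open set, and let $t\in U$ be rational. By (S2), there is a generic filter $H$ such that $N^1[H]$ is small and both $H$ and $g_tH$ contain $r'$. The generic points of these two filters are $x$ and $Ax+t$. They are distinct, as $x$ is generic and $A$ is not the identity. Both filters give the same value $q^2\leq q^1$ to the invariant name $\dot q^2$. Hence $q^2$ forces both $(\pi, u, x)$ and $(\pi, u, Ax+t)$ into $\dot Z_i$. The existence of such a pair is a statement with parameters in $N^1$, so by Proposition~\ref{balanceproposition} it is forced by $q^1$ already.
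\end{proof}

Return to $N$, and strengthen the $Q^1$-part of $r$ so that it forces Claim~\ref{fiberclaim} to hold for $\dot q^1$, $\dot u$, and one fixed box $U$. The open set
$$U^*=\{v\in\R^3\colon v_0\neq 0\text{ and }(v_1/v_0, v_2/v_0)\in U\}$$
contains arbitrarily short vectors, so it contains some $v$ such that $O(r)+\gs^+(v)$ meets $O(r)$. Apply Proposition~\ref{recurrenceproposition}(2) to $Q^2$, with $r_0=r_1=r$ and the set $U^*$. This gives a rational $v\in U^*$ and a generic filter $H\subset Q^2$ such that $N[H]$ is small and both $H$ and $g_vH$ contain $r$.

The two filters give the same values $q^1$ and $q^2$ to the invariant names. They also generate the same $Q^1$-extension, which is small by (S3). Their generic points are $(u, x_0)$ and $(u', x'_0)=(u, x_0)+\gs^+(v)$, and $q^2$ forces both $(\pi, u, x_0)$ and $(\pi, u', x'_0)$ into $\dot Z_i$. The slope $t$ of the arc $(u, u')$ belongs to $U\cap\Q^2$. Therefore $q^1$ forces that $\dot Z_i$ contains distinct points $(\pi, u, x_1)$ and $(\pi, u, Ax_1+t)$, and also distinct points $(\pi, u', x'_1)$ and $(\pi, u', Ax'_1+t)$. Altogether, $q^2\leq p_0$ forces a $\Mov_k$-tuple into $\dot Z_i$. This contradicts $h(i)=\Mov_k$.
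\end{proof}

\noindent The proof of Theorem~\ref{maintheorem} can now be assembled. Item (1) is Proposition~\ref{zfcproposition}, and item (2) is Theorem~\ref{implicationtheorem}. For item (3), first force CH, and then use the model $W$ together with Corollary~\ref{genericcorollary} and Theorem~\ref{preservationtheorem}.

For Corollary~\ref{maincorollary}, let $X_j$, for $j\in 2$, be the set of Turing machines which halt on empty input with output $j$. These two sets are effectively inseparable. By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{davis}, one can compute from a machine $e$ an equation $D_e$ which, provably in ZF, has an integer solution just in case $e\in X_0$. Let $X$ be the computably enumerable set of those $e$ for which ZF+DC proves that countable colorability of $\Gamma_{D_e}$ implies that of $\Delta$. If $e\in X_0$, then ZF proves that $D_e$ is solvable, so $e\in X$ by Theorem~\ref{maintheorem}(2). If $e\in X_1$, then ZF proves that $D_e$ is unsolvable, so $e\notin X$ by Theorem~\ref{maintheorem}(3) and the consistency of ZF. A computably enumerable set which separates an effectively inseparable pair is creative, and therefore complete \cite{rogers}. This proves item (1) of the corollary. A consistent extension of ZFC proves no false consistency statement. If such a computably axiomatized theory proved all the true ones in item (2), then the complement of the set in item (1) would be computably enumerable, which it is not. The corollary follows.

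\end{document}
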